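\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A sharp fibered power theorem for pairs of log general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:(X,D)\to B$ be a stable family with log canonical general fiber over a smooth projective variety. Ascher and Turchet proved that some fibered power of $f$ maps to a pair of log general type, once the base is modified. We show that the $n$th power does so for every $n\ge m(\Var f+1)+1$, where $m$ is an explicit constant attached to the generic fiber. The bound is optimal for all positive integer values of $m$ and $\Var f$. In particular, for a stable family of canonical models of maximal variation, $X^n_B$ is of general type when $n\ge \dim B+2$, whatever the dimension and the volume of the fibers.
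\end{abstract}

\maketitle

\section{Introduction}
\noindent The ground field is $\CC$.\\

A fibered power theorem says that a high fibered power of a family of varieties of general type dominates a variety of general type. Caporaso, Harris and Mazur \cite{chm} proved the first such theorem, for curves, in order to deduce uniform bounds on rational points from Lang's conjecture. With integral points in mind, Ascher and Turchet \cite[Theorem 1.1]{at} proved a version for stable families of log canonical pairs over a smooth projective base. Their argument does not say which power is needed.

In this paper we find that power. Our bound involves the variation of the family and a number $m$, its \emph{level}, which depends only on the generic fiber (Definition \ref{level}). Every family has a level, and a family of canonical models has level $1$. The main result is the following:

\begin{theorem}\label{main}
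Let $B$ be smooth and projective, and let $f:(X,D)\to B$ be a stable family of relative dimension $d\ge1$ and level $m$, whose general fiber is integral and log canonical. Suppose that
\[ n\ \ge\ m(\Var f+1)+1. \]
Then there are a birational modification $\widetilde B\to B$ and a morphism from $(\widetilde X^n_{\widetilde B},\widetilde D_n)$ onto a pair $(W,\Delta)$ of log general type, with $\dim W\ge nd+\Var f$.

More precisely, there is a morphism $\widetilde B\to B'$ onto a projective terminal variety, with rationally connected general fiber, such that $(\widetilde X,\widetilde D)$ is pulled back from a stable family $(X',D')\to B'$. The morphism to $W$ comes from a contraction $h:(X')^n_{B'}\to W$ with
\[ K_{(X')^n_{B'}}+D'_n\ \sim_\Q\ h^*(K_W+\Delta). \]
\end{theorem}

The proof uses good minimal models in dimension at most $\dim B-\Var f$. Their existence is classical up to dimension three. In higher dimensions we rely on the recent preprints \cite{oai,hjl}; see Theorem \ref{gmm}. For families of maximal variation this input is not needed, and the conclusion is stronger:

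\begin{theorem}\label{maxvar}
In Theorem \ref{main}, suppose that $f$ has maximal variation. Then $(X^n_B,D_n)$ is itself of log general type for every $n\ge m(\dim B+1)+1$. If the general fiber has canonical singularities away from its boundary, then $X^n_B\setminus D_n$ is openly of log general type for the same $n$.
\end{theorem}

\begin{cor}\label{canonical}
Let $X\to B$ be a stable family of maximal variation over a smooth projective variety, whose general fiber has canonical singularities. Then $X^n_B$ is of general type for every $n\ge\dim B+2$.
\end{cor}

These exponents cannot be lowered:

\begin{theorem}\label{sharp}
Let $v\ge1$ be an integer.
\begin{enumerate}
\item Let $m,d\ge1$ be integers with $\binom{d+\max(m,2)}{d}>d+v$. There is a stable family over $\PP^v$ of maximal variation, relative dimension $d$ and level $m$, such that $(X^n_B,D_n)$ is not of log general type for any $n\le m(v+1)$.
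\item Let $d\ge v$ be even. There is a stable family over $\PP^v$ of maximal variation, whose general fiber is a smooth $d$-fold with smooth reduced boundary, such that $(X^n_B,D_n)$ is not of log general type for any $n\le\frac{d+2}{2}(v+1)$.
\end{enumerate}
\end{theorem}

The inequality in (1) holds for all $d$ if $m>v$, and for all $m$ if $\binom{d+1}{2}\ge v$. We do not determine the best exponent in the remaining small fiber dimensions. Example \ref{isotrivial} shows that, without maximal variation, the target in Theorem \ref{main} cannot be required to be openly of log general type.

We now give the definitions. The first follows \cite{at}.

\begin{defn}
A projective pair $(X,D)$ is of \textbf{log general type} if it is log canonical and $K_X+D$ is big. A quasi-projective variety is \textbf{openly of log general type} if a resolution of it has the form $Y\setminus\partial$, with $Y$ smooth and projective, $\partial$ a reduced normal crossing divisor, and $K_Y+\partial$ big.
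\end{defn}

\begin{defn}\label{level}
Let $m\ge1$ be rational, and let $(F,D_F)$ be the generic fiber of $f$, a pair over $\CC(B)$. We say that $f$ has \textbf{level $m$} if there are a pair $(F^\flat,D_F^\flat)$ and a projective birational morphism $\nu:F^\flat\to F$ such that:
\begin{itemize}
\item $K_{F^\flat}+D_F^\flat$ is ample, and $K_{F^\flat}+D_F^\flat\le\nu^*(K_F+D_F)$;
\item $(F^\flat,D_F^\flat)$ is $\frac1m$-log canonical;
\item the $\nu$-exceptional prime divisors and the components of $\nu_*^{-1}D_F$ have coefficient at least $\frac1m$ in $D_F^\flat$.
\end{itemize}
\end{defn}

If $(F,D_F)$ is itself $\frac1m$-log canonical with coefficients at least $\frac1m$, then $f$ has level $m$. Thus we may take $m=1$ if $F$ is canonical and $D=0$. Suppose that $r(K_F+D_F)$ is Cartier. Then we may take $m=r$ in the klt case, and $m=r(d+1)+2$ in general (Lemma \ref{existlevel}). For smooth fibers with reduced normal crossing boundary this gives the exponent $(d+3)(\Var f+1)+1$. By Theorem \ref{sharp}(2), this is correct up to a factor of about two.

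\subsection{Ideas of proof}
Write $L=K_{X/B}+D$. The log canonical divisor of $X^n_B$ is the average of the pullbacks of $f^*K_B+nL$ under the $n$ projections. For maximal variation $L$ is big, so it is enough to show that
\[ f^*K_B+\tau L=K_X+D+(\tau-1)L \]
is pseudo-effective for some $\tau<n$. If it is not, a minimal model program on $X$ ends with a Mori fiber space.

Our main tool is a bound for families over $\PP^1$ (Lemma \ref{line}). After passing to the model in Definition \ref{level}, it says that $L$ has degree at least $1/m$ on any rational curve that meets a general fiber without lying in it. On the other hand, a contracted subvariety meeting a general fiber has dimension at most $\dim B$. The optimal bend-and-break theorem of Jovinelly, Lehmann and Riedl then shows that no birational step touches the general fiber. This is why the fiber dimension does not enter. One borderline Mori fiber space survives these estimates, and we show that it would make the family constant along a curve.

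\subsection{Previous work}
After \cite{chm}, fibered power theorems were proved by Hassett for surfaces \cite{has}, by Abramovich in all dimensions \cite{dan}, and by Abramovich and Matsuki for principally polarized abelian varieties \cite{am}. The theorem of \cite{at} rests on positivity results of Kov\'acs and Patakfalvi \cite{kp} and of Patakfalvi and Xu \cite{px}. In these arguments $n$ is taken large enough for a big sheaf to absorb $\omega_B$. Effective positivity for stable families has since been studied in \cite{ctv,cpt}, with other applications in view. We know of no earlier sharp bound for the exponent.

For fibered surfaces without boundary, Lemma \ref{line} is the known nefness of $K_X+F$; see \cite{ttz}. Lemma \ref{twopoint} builds on the idea in \cite{jlr} of breaking off many rational curves at once. It is related to the characterization of projective space in \cite{fjlr}, but it assumes a degree bound only for curves meeting an open set. The passage from log canonical to klt fibers in Section \ref{secsing} is the construction of \cite{px} used in \cite{at}, with the constants made explicit.

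\subsection*{Outline}
\begin{itemize}
\item Section \ref{secprelim} fixes notation and states the results we quote.
\item Section \ref{secpos} bounds the pseudo-effective threshold for klt fibers.
\item Section \ref{secsing} treats log canonical fibers and proves Theorem \ref{maxvar}.
\item Section \ref{secred} proves Theorem \ref{main}.
\item Section \ref{secex} contains the examples.
\end{itemize}

\section{Preliminaries and Notation}\label{secprelim}

\subsection{Birational geometry}
We follow \cite{km}. Boundaries are effective $\Q$-divisors, and $a(E,X,D)$ denotes the \emph{log} discrepancy. A pair is $\epsilon$-log canonical ($\epsilon$-lc) if $a(E,X,D)\ge\epsilon$ for every prime divisor $E$ on or over $X$.

A \emph{contraction} is a projective morphism $h$ of normal varieties with $h_*\calO=\calO$. A contraction of a projective variety $X$ is determined by a class in the N\'eron--Severi group. So $X$ has only countably many contractions, and they are defined over any algebraically closed field of definition of $X$.

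\begin{theorem}[\cite{jlr,kaw}]\label{bb}\leavevmode
\begin{enumerate}
\item Let $H$ be a nef $\Q$-Cartier divisor on a projective variety $G$, and let $C$ be an irreducible curve in the smooth locus with $K_G\cdot C<0$. Through each point of $C$ there is a rational curve of $H$-degree at most $(\dim G+1)\frac{H\cdot C}{-K_G\cdot C}$.
\item Let $(X,D)$ be klt and let $\pi:X\to Z$ be a contraction with $-(K_X+D)$ relatively ample. Let $E$ be a component of the exceptional locus, with $E=X$ if $\pi$ is not birational, and put $e=\dim E-\dim\pi(E)$. Then $E$ is covered by contracted rational curves $C$ with $-(K_X+D)\cdot C\le e+1$. The inequality can be taken strict if $\pi$ is birational.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1]{jlr}. Part (2) is Kawamata's theorem \cite[Theorem 1]{kaw}, whose bound $2e$ becomes $e+1$ when (1) replaces the Miyaoka--Mori estimate in its proof, as in \cite{jlr}.

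The next theorem is used only in Section \ref{secred}.

\begin{theorem}\label{gmm}
Let $B\to S$ be a contraction of projective varieties, with $B$ smooth and $K_B$ pseudo-effective over $S$. Then some minimal model program (MMP) for $K_B$ over $S$ ends with a variety whose canonical divisor is semiample over $S$.
\end{theorem}

By \cite[Theorem 2.12 and Corollary 2.9]{hx}, this only requires a good minimal model of the very general fiber. It is therefore classical if $\dim B-\dim S\le3$. In general it follows from \cite[Theorem 11.1]{oai} or \cite[Theorem 1.1]{hjl}.

\subsection{Moduli space of stable pairs}
We use the definitions of \cite[Chapter 4]{kol}. A flat projective morphism $f:(X,D)\to B$ to a normal variety is \emph{locally stable} if $D$ avoids the generic points and the singular codimension one points of the fibers, $K_{X/B}+D$ is $\Q$-Cartier, and all fibers are semi-log canonical. It is \emph{stable} if $K_{X/B}+D$ is also $f$-ample. This includes the families of \cite{at}, and we put no lower bound on the coefficients. We always assume that the generic fiber is normal and geometrically integral, so $X$ is normal.

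Stability is preserved by base change and by fiber products. For smooth $B$ we have the following facts \cite[Corollaries 4.55 and 4.57]{kol}.
\begin{itemize}
\item[(S1)] The morphism $f$ is locally stable if and only if $(X,D+f^*\Sigma)$ is lc for every reduced snc divisor $\Sigma$, locally on $B$.
\item[(S2)] The relative log canonical model of a locally stable family is stable.
\end{itemize}

\begin{lemma}\label{vertical}
Let $f:(X,D)\to B$ be locally stable.
\begin{enumerate}
\item If $B$ is smooth and the center of $E$ does not dominate $B$, then $a(E,X,D)\ge1$.
\item If $(B,\Theta)$ is klt, then $(X,D+f^*\Theta)$ is lc. It is klt if the generic fiber is klt.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), work near the generic point of the image of $E$, and choose a smooth divisor $\Sigma$ containing this image. By (S1), $a(E,X,D)\ge\operatorname{ord}_Ef^*\Sigma\ge1$. For (2), pull the family back to a log resolution of $(B,\Theta)$ and apply (S1) and (1).
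\end{proof}

\subsection{Variation of moduli}
A stable family is pulled back from a proper Deligne--Mumford stack $\calM$ with projective coarse space $M$ \cite{kol,kp}. Its \emph{variation} $\Var f$ is the dimension of the image of $B\to M$. Equivalently, it is the transcendence degree over $\CC$ of the smallest algebraically closed field of definition of the geometric generic fiber. The variation is \emph{maximal} if it equals $\dim B$.

\begin{theorem}[\cite{fuj,kp,px}]\label{nefbig}
For a stable family with log canonical general fiber over a normal projective variety, $K_{X/B}+D$ is nef. It is big if and only if the variation is maximal.
\end{theorem}

\subsection{Notation}
Let $\pi_i:X^n_B\to X$ be the projections, and put $D_n=\sum\pi_i^*D$ and $L=K_{X/B}+D$. If $K_B$ is $\Q$-Cartier, then
\begin{equation}\label{average}
K_{X^n_B}+D_n\ \sim_\Q\ \frac1n\sum_{i=1}^n\pi_i^*(f^*K_B+nL).
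\end{equation}
If $P$ is big on $X$, then $\sum\pi_i^*P$ is big on $X^n_B$. To see this, write $P$ as an ample divisor plus an effective one.

\section{Positivity of the relative log canonical divisor}\label{secpos}

This section proves the following proposition. We will apply it with $H=mL$. For families of maximal variation, $S$ will be $B$ and $W$ will be $X$.

\begin{prop}\label{threshold}
Let $(X,D)$ be a projective $\Q$-factorial klt pair and $H$ a nef $\Q$-divisor. Let $g:X\to S$ be a contraction onto a projective variety of dimension $v$, and let $S^\circ\subset S$ be dense and open. Assume:
\begin{itemize}
\item[(a)] $K_X+D$ is nef on $X_s$ for all $s\in S^\circ$;
\item[(b)] $H\cdot C\ge1$ for every rational curve $C$ such that $g(C)$ is a curve meeting $S^\circ$;
\item[(c)] each isomorphism class of pairs occurs as $(X_s,D_s)$ for at most countably many $s\in S^\circ$;
\item[(d)] there are a contraction $h:X\to W$, a projective klt pair $(W,\Delta)$ and a nef $\Q$-Cartier divisor $\Lambda$, such that $K_X+D\sim_\Q h^*(K_W+\Delta)$, $H\sim_\Q h^*\Lambda$, and $K_W+\Delta+c\Lambda$ is big for some $c>0$.
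\end{itemize}
Then $K_X+D+tH$ is pseudo-effective for some $t<v+1$.
\end{prop}

We begin with the lemma that will supply hypothesis (b).

\begin{lemma}\label{line}
Let $0<\epsilon\le1$. Let $f:(X,D)\to\PP^1$ be a non-isotrivial stable family whose general fiber $(F,D_F)$ is $\epsilon$-lc, with all coefficients of $D_F$ at least $\epsilon$. Then $L-\epsilon F$ is nef.
\end{lemma}

\begin{proof}
The pair $(X,D)$ is $\epsilon$-lc by Lemma \ref{vertical}(1). Let $t$ be the least number such that $K_X+D+tF$ is nef. We must show that $t\le2-\epsilon$, so suppose that $t>2-\epsilon\ge1$.

The divisor $K_X+D+kF$ is ample for $k\gg0$. Hence, for $0<t'<t$, the divisor $K_X+D+t'F$ is a positive combination of $K_X+D$ and an ample divisor. By the cone theorem it is negative on only finitely many extremal rays. So there is an extremal ray $R$ with $(K_X+D+tF)\cdot R=0$ and $F\cdot R>0$. Its contraction $\pi:X\to Z$ is finite on the fibers of $f$.

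Suppose that $\pi$ is not birational. Its general fiber is a smooth rational curve $\ell$, and $D\cdot\ell+tF\cdot\ell=2$. Therefore $F\cdot\ell=1$ and $D\cdot\ell<\epsilon$. By the bound on the coefficients, $D\cdot\ell=0$. Now $X\to Z\times\PP^1$ is finite and birational, hence an isomorphism, and $D$ comes from $Z$. So $f$ is trivial, a contradiction.

Suppose that $\pi$ is birational. For general $\Phi\sim_\Q tF$ the pair $(Z,\pi_*(D+\Phi))$ is klt. By \cite{bchm} there is a small modification $Z'\to Z$ such that $-F'$ is $\Q$-Cartier and ample over $Z$, where primes denote strict transforms. The pencil defined by $f$ has base points on $Z'$. Otherwise $F'$ would be nef, so $Z'=Z$ and $f$ would factor through $\pi$. The members of the pencil are $\Q$-Cartier, so its base locus has codimension two.

Cutting $Z'$ by general hyperplanes, we obtain a klt surface germ $(\Sigma,z)$ on which the pencil has an isolated base point. We claim that some exceptional curve $E$, appearing on every resolution of the pencil, satisfies
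\begin{equation}\label{surface}
a(E,\Sigma,tF'|_\Sigma)\le\max(0,2-t).
\end{equation}
Let $\widetilde\Sigma$ be the minimal resolution and $\widetilde F$ the strict transform of $F'|_\Sigma$. If the pencil still has a base point on $\widetilde\Sigma$, blowing it up gives \eqref{surface}. If not, some exceptional curve $E_1$ has $\widetilde F\cdot E_1\ge1$. The log discrepancies $a_i$ of the exceptional curves $E_i$ are at most $1$, so
\[ 0=\Big(K_{\widetilde\Sigma}+t\widetilde F+\sum(1-a_i)E_i\Big)\cdot E_1\ \ge\ -2+t+a_1(-E_1^2). \]
This gives \eqref{surface} for $E_1$.

The curve $E$ is cut out by an exceptional divisor over $Z'$, which we also call $E$, on a fixed common resolution of $X$ and $Z'$. The fiber $F$ is general and $K_X+D+tF$ is pulled back from $Z$. Hence
\[ a(E,X,D)=a(E,X,D+tF)=a(E,Z',D'+tF')\le\max(0,2-t)<\epsilon. \]
This contradicts the fact that $(X,D)$ is $\epsilon$-lc.
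\end{proof}

The second lemma concerns the case of equality in bend-and-break.

\begin{lemma}\label{twopoint}
Let $G$ be a normal projective variety of dimension $v\ge1$, with $-K_G\equiv(v+1)H$ for an ample $\Q$-divisor $H$. Suppose that every rational curve meeting a dense open set $G^\circ$ has $H$-degree at least $1$. Then two general points of $G$ lie on a rational curve of $H$-degree at most $3/2$.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $G^\circ$, the rational curves of degree at most $3/2$ through any point of $G^\circ$ sweep out a set of dimension at most $v-1$. This property and the hypothesis on $G^\circ$ concern curves of bounded degree, so they survive reduction modulo a general prime. Embed $G\subset\PP^N$ by a multiple $rH$, fix a general complete intersection curve in the smooth locus, and reduce everything to $\overline{\mathbb F}_p$.

Composing with powers of Frobenius, we get maps $\phi:C\to G$ from curves of fixed genus, with $q=\deg\phi^*H$ arbitrarily large. Below, $O(1)$ denotes a quantity bounded independently of $q$. Put $A=\phi^*\calO(1)$. By Mori's estimate, $\phi$ moves in an irreducible family of dimension at least $(v+1)q-O(1)$ in which $A$ stays fixed. Let $Q$ be the closure of this family in the projective space of lines in $H^0(C,A)^{N+1}$. A point $s\in Q$ has a base divisor, and removing it gives a map $\bar s:C\to G$.

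Choose $l=\lfloor q\rfloor+1$ distinct points $p_i\in C$ with $x_i=\phi(p_i)\in G^\circ$. Let $o_i(s)$ be $1/r$ times the order of vanishing of $s$ at $p_i$, so that
\begin{equation}\label{degree}
\deg\bar s^*H+\sum_i o_i(s)\le q.
\end{equation}
Let $\widehat Q\subset Q\times G^l$ be the closure of the graph of evaluation at the $p_i$. For $(s,y)\in\widehat Q$, the vector $s(p_i)$ lies on the line $y_i$. Hence $s(p_i)=0$ is locally one equation on $\widehat Q$.

Approach $(s,y)$ along a curve in $\widehat Q$ whose general point has no base points, and resolve the resulting rational map from a surface to $G$. If $o_i(s)>0$, the exceptional curves over $p_i$ give a connected union of rational curves of degree at most $o_i(s)$, containing $y_i$ and $\bar s(p_i)$. In particular,
\begin{equation}\label{tail}
y_i\in G^\circ\ \text{ and }\ o_i(s)>0\quad\Longrightarrow\quad o_i(s)\ge1.
\end{equation}

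The fiber of $\widehat Q$ over $x=(x_1,\dots,x_l)$ has dimension at least $\dim Q-vl\ge q-O(1)$. On this projective fiber, each condition $s(p_i)=0$ is a hyperplane section. So the fiber contains a point $s^*$ that vanishes at $p_1,\dots,p_k$, for some $k\le l$ with $k=q-O(1)$. By \eqref{degree} and \eqref{tail}, there is an index $j$ with $s^*(p_j)\ne0$. Consider
\[ \Sigma=\{(s,y)\in\widehat Q:\ s(p_1)=\dots=s(p_k)=0,\ \ s(p_j)\ne0,\ \ y\in(G^\circ)^l\}. \]
It contains $(s^*,x)$, so $\dim\Sigma\ge\dim Q-k\ge vq-O(1)$.

We now bound $\dim\Sigma$ from above. Let $(s,y)\in\Sigma$. By \eqref{tail}, the entries of $s$ are sections of $A(-rp_1-\dots-rp_k)$, which has degree $O(1)$. So $s$ varies in a set of dimension $O(1)$. By \eqref{degree}, the map $\bar s$ has degree $O(1)$, and $1\le o_i(s)\le3/2$ for all but $O(1)$ indices. Since $\bar s(p_j)=y_j\in G^\circ$, we also have $\bar s(p_i)\in G^\circ$ for all but $O(1)$ indices.

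For an index with both properties, $y_i$ and $\bar s(p_i)$ lie on a single rational curve of degree at most $3/2$, because two curves meeting $G^\circ$ would have total degree at least $2$. For fixed $s$, such a $y_i$ is thus confined to a set of dimension at most $v-1$. Hence $\dim\Sigma\le(v-1)q+O(1)$, a contradiction for large $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{threshold}]
If $v=0$, then $K_X+D$ is nef by (a). Let $v\ge1$ and suppose that the conclusion fails. Shrink $S^\circ$ so that $g$ is flat over it, with normal fibers not contained in the support of $D$. Put $X^\circ=g^{-1}(S^\circ)$ and $P=K_X+D+(v+1)H$.

\emph{Step 1: a minimal model program.} Let $\delta>0$ be small and rational. By (d), the divisor
\[ \delta(K_W+\Delta+c\Lambda)+\big((1+\delta)(v+1)-\delta c\big)\Lambda \]
is $\Q$-linearly equivalent to an ample divisor plus $\delta$ times a fixed effective one. So it has an effective representative $\Theta$ for which $(W,\Delta+\Theta)$ and $(X,D+h^*\Theta)$ are klt. Note that $(1+\delta)P\sim_\Q K_X+D+h^*\Theta$.

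If $P$ is not pseudo-effective, a $P$-MMP ends with a Mori fiber space \cite{bchm}. Suppose that $P$ is pseudo-effective. Since $\Theta$ is big, $(W,\Delta+\Theta)$ has a good minimal model \cite{bchm}. So the Iitaka and numerical dimensions of $P$ agree, and $(X,D+h^*\Theta)$ has a good minimal model by \cite[Theorem 4.3]{gl}. A $P$-MMP with scaling reaches one \cite[Corollary 2.9]{hx}. On that model we run an MMP for $P+\eta(K_X+D)$, with $0<\eta\ll1$. Its steps are $P$-trivial, by the bound on lengths of extremal rays. It ends with a Mori fiber space, since by assumption this divisor is not pseudo-effective.

In both cases we obtain a sequence of extremal steps
\[ X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_N\xrightarrow{\ \pi\ }Z \]
ending in a Mori fiber space. We keep the names $D$, $H$ and $P$ for the transforms on $X_i$. Each contracted ray $R$ satisfies $P\cdot R\le0$, and $(K_{X_i}+D+tH)\cdot R<0$ for some $t>0$.

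\emph{Step 2: the birational steps avoid $X^\circ$.} Assume inductively that $X^\circ$ is an open subset of $X_i$. On the normalized graph of $X\dashrightarrow X_i$, the pullback of $H$ from $X_i$ exceeds its nef pullback from $X$ by an effective divisor, by the negativity lemma. This divisor is disjoint from $X^\circ$. So $H$ is nonnegative on the curves in $X_i$ that meet $X^\circ$, and (b) remains true for such curves.

Suppose that a component $E$ of the exceptional locus of the next contraction meets $X^\circ$. Then $H\cdot R\ge0$, and hence $(K_{X_i}+D)\cdot R<0$. By (a), no curve in a fiber of $X^\circ\to S^\circ$ is contracted. The general fiber of $E$ over its image therefore has dimension $e\le v$. Theorem \ref{bb}(2) gives a contracted rational curve $C$ meeting $X^\circ$, with
\[ v+1\ \le\ (v+1)H\cdot C\ \le\ -(K_{X_i}+D)\cdot C\ \le\ e+1\ \le\ v+1. \]
Equality holds throughout, so the contraction is not birational.

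It follows that $X^\circ$ is open in $X_N$, and the same computation applies to $\pi$. Thus $H$ is $\pi$-ample, the morphism $X^\circ\to Z\times S^\circ$ is finite and surjective, and the general fiber $G$ of $\pi$ satisfies
\[ \dim G=v,\qquad -(K_G+D|_G)\equiv(v+1)H|_G. \]
Every rational curve in $G$ meeting $X^\circ$ has $H$-degree at least $1$. By Theorem \ref{bb}(1), applied to a general complete intersection curve, this forces $D|_G=0$.

\emph{Step 3: rigidity of the curves of low degree.} Fix general points $x,y\in S^\circ$. Consider the morphisms $\sigma:\PP^1\to X_N$ such that
\[ \pi\circ\sigma\text{ is constant},\qquad \deg\sigma^*H\le3/2,\qquad \sigma(0)\in X_x,\qquad\sigma(\infty)\in X_y. \]
By Lemma \ref{twopoint}, some irreducible family $T$ of them dominates $Z$. Let $\Gamma\subset X_N\times S$ be the closure of the graph of $g$. The preimage of $S^\circ$ in $\Gamma$ is $X^\circ$. After shrinking $T$, the family lifts to $\Gamma$. We claim that the induced maps $\PP^1\to S$ all agree, up to rescaling the coordinate of $\PP^1$.

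It suffices to check this along a curve in $T$. After a finite base change, complete it to a family of two-pointed stable maps to $\Gamma$ over a smooth projective curve $\overline T$. Call a component of a member \emph{moving} if its image in $S$ is a curve meeting $S^\circ$. Moving components have $H$-degree at least $1$, and all components have nonnegative $H$-degree. As $x\ne y$, each member has exactly one moving component. Every other component is contracted in $S$ or maps into $S\setminus S^\circ$. So if a tree attached to the moving component contains a marked point, then the whole tree maps to $x$ or to $y$.

Contract all trees attached to the moving components. We obtain a $\PP^1$-bundle over $\overline T$ with two disjoint sections, with normal bundles $\mathcal N$ and $\mathcal N^{-1}$. The rational map to $S$ is regular along these sections and sends them to $x$ and $y$. Expand local coordinates at $x$ along the first section. The coefficients of order $j$ are sections of $\mathcal N^{-j}$, and one of them with $j>0$ is nonzero. The second section likewise gives a nonzero section of a positive power of $\mathcal N$. So $\mathcal N$ is torsion, and it becomes trivial on an \'etale cover of $\overline T$. There all the coefficients are constant, which proves the claim.

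\emph{Step 4: conclusion.} Let $\gamma:\PP^1\to S$ be this common map. Put $U=\gamma^{-1}(S^\circ)$ and $Y=X^\circ\times_{S^\circ}U$. The variety $Y$ is normal and finite over $Z\times U$. Let $Z'$ be the normalization of $Z$ in $Y$. The maps $\sigma\in T$ give sections of $Y\to U$, lying over a dense set of points of $Z'$. So the general fiber of $Y\to Z'$, which is irreducible, has degree one over $U$. Thus $Y\to Z'\times U$ is finite and birational, hence an isomorphism. Since $D$ does not dominate $Z$, its pullback to $Y$ comes from $Z'$. The pairs $(X_s,D_s)$ are therefore isomorphic for general $s\in\gamma(U)$. This contradicts (c).
\end{proof}

For stable families the proposition takes the following form.

\begin{cor}\label{klt}
Let $f:(X,D)\to B$ be a stable family over a projective klt variety, whose generic fiber is $\frac1m$-lc with coefficients at least $\frac1m$. Let $B\to S$ be a contraction with $K_B$ nef over $S$, such that $B\to M$ factors through a morphism $S\to M$ that is generically finite onto its image. Assume that condition \textup{(d)} holds for $H=mL$. Then $f^*K_B+\tau L$ is pseudo-effective for some $\tau<m(\dim S+1)+1$.
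\end{cor}

\begin{proof}
The pair $(X,D)$ is klt by Lemma \ref{vertical}. We apply Proposition \ref{threshold} to a small $\Q$-factorialization of it. Choose $S^\circ$ quasi-finite over $M$, and so that the pairs it parametrizes are $\frac1m$-lc with coefficients at least $\frac1m$.

Condition (a) holds because $K_X+D=f^*K_B+L$ and $L$ is nef. For (b), pull the family back to the normalization $\PP^1$ of $C$. The new family satisfies the hypotheses of Lemma \ref{line} with $\epsilon=1/m$. The curve $C$ defines a section of it, so $L\cdot C\ge1/m$. For (c), shrink $S^\circ$ once more. The stable pair parametrized by $s\in S^\circ$ is then the log canonical model of the general fiber of a contraction of $(X_s,D_s)$, and there are only countably many contractions.

Thus $K_X+D+tmL$ is pseudo-effective for some $t<\dim S+1$. Take $\tau=tm+1$.
\end{proof}

\section{Singularities}\label{secsing}

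We now pass from klt to log canonical fibers. First we check that every family has a level.

\begin{lemma}\label{existlevel}
If the generic fiber $(F,D_F)$ has dimension $d$ and $r(K_F+D_F)$ is Cartier, then $f$ has level $m=r(d+1)+2$.
\end{lemma}

\begin{proof}
Let $(F_1,D_1)\to(F,D_F)$ be a crepant $\Q$-factorial dlt modification whose exceptional divisors have coefficient one. Put $\Theta=D_1-\frac1m\lfloor D_1\rfloor$. A positive log discrepancy of $(F_1,D_1)$ is at least $1/r$. An lc place has its center in $\lfloor D_1\rfloor$, and $F_1$ is smooth at the generic point of this center. Hence $(F_1,\Theta)$ is $\frac1m$-lc.

Let $\nu:(F^\flat,\Gamma)\to F$ be the log canonical model over $F$ of the klt pair $(F_1,\{D_1\})$, and let $D_F^\flat$ be the pushforward of $\Theta$. With $A=\nu^*(r(K_F+D_F))$, we have
\[ m(K_{F^\flat}+D_F^\flat)=K_{F^\flat}+\Gamma+\frac{m-1}{r}A. \]
The same identity holds on $F_1$. So $(F^\flat,D_F^\flat)$ is the log canonical model of $(F_1,\Theta)$ over $F$, and it is $\frac1m$-lc. The conditions on the coefficients are clear.

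It remains to prove ampleness, which we check on the geometric fiber. Since $K_{F^\flat}+\Gamma$ is $\nu$-ample, the Cartier divisor $A$ is positive on each $(K_{F^\flat}+\Gamma)$-negative extremal ray. By Theorem \ref{bb}(2), the divisor $K_{F^\flat}+\Gamma+cA$ is nef for $c=d+1$. It is ample for $c\gg0$, hence for every $c>d+1$, and in particular for $c=(m-1)/r$.
\end{proof}

Next we extend the model in Definition \ref{level} over the whole base.

\begin{lemma}\label{spread}
Let $f:(X,D)\to B$ be a stable family of level $m$ over a smooth projective variety. There is a stable family $f^\flat:(X^\flat,D^\flat)\to B$ with generic fiber $(F^\flat,D_F^\flat)$, such that $L^\flat=K_{X^\flat/B}+D^\flat$ satisfies $L^\flat\le L$ on a common resolution. The geometric generic fibers of $f$ and $f^\flat$ have the same algebraically closed fields of definition.
\end{lemma}

\begin{proof}
The $\nu$-exceptional divisors have log discrepancy less than $1$ for $(X,D)$. So there is a crepant $\Q$-factorial dlt model $(X_1,D_1)\to(X,D)$ on which they all appear \cite[Section 1.4]{sing}. Define $\Theta$ on $X_1$ by giving each horizontal prime divisor $E$ the coefficient $\max\{0,1-a(E,F^\flat,D_F^\flat)\}$. Then $\Theta\le D_1$ and $\lfloor\Theta\rfloor=0$. Thus $(X_1,\Theta)$ is klt, and it is locally stable over $B$ by (S1). Its generic fiber has log canonical model $(F^\flat,D_F^\flat)$. Let $(X^\flat,D^\flat)$ be its log canonical model over $B$, which exists by \cite{bchm} and is stable by (S2). On a common resolution,
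\[ L^\flat\ \le\ K_{X_1/B}+\Theta\ \le\ K_{X_1/B}+D_1\ =\ L. \]

For the last assertion we pass to geometric generic fibers. Suppose that $(F,D_F)$ is defined over an algebraically closed field $k$. Divisors of log discrepancy less than $1$ are toroidal over a log resolution, so they are defined over $k$. The log canonical ring of $(F^\flat,D_F^\flat)$ is given by conditions on poles along such divisors and along the divisors of $F$. Hence it is defined over $k$. Conversely, suppose that $(F^\flat,D_F^\flat)$ is defined over $k$. Then so is the contraction $\nu$. So are the components of $D_F$, which are images of components of $D_F^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxvar} and Corollary \ref{canonical}]
The family $f^\flat$ of Lemma \ref{spread} has maximal variation, so $L^\flat$ is nef and big. Condition (d) therefore holds with $W=X^\flat$. Corollary \ref{klt} with $S=B$ shows that $(f^\flat)^*K_B+\tau L^\flat$ is pseudo-effective for some $\tau<n$, which we may take positive. As $L\ge L^\flat$, the divisor $f^*K_B+\tau L$ is pseudo-effective, and $f^*K_B+nL$ is big. By \eqref{average}, $K_{X^n_B}+D_n$ is big. The pair $(X^n_B,D_n)$ is lc by Lemma \ref{vertical}(2).

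Now suppose that $F\setminus D_F$ is canonical. Let $\rho:Y\to X^n_B$ be a log resolution on which the reduced preimage $\partial$ of $D_n$ is a normal crossing divisor. Let $E\not\subset\partial$ be a prime divisor on $Y$. If $E$ is vertical, then $a(E,X^n_B,D_n)\ge1$ by Lemma \ref{vertical}(1). If $E$ is horizontal, the same holds because $(F\setminus D_F)^n$ is canonical. Hence $K_Y+\partial\ge\rho^*(K_{X^n_B}+D_n)$, and $K_Y+\partial$ is big. The corollary is the case $D=0$, $m=1$.
\end{proof}

\section{Proof of Theorem \ref{main} -- Families of arbitrary variation}\label{secred}

To apply Corollary \ref{klt} in general, we run an MMP on the base over its image in moduli. The first lemma shows that the family follows each step.

\begin{lemma}\label{descent}
Let $\pi:B\to Z$ be a contraction of projective varieties, with $B$ klt and $-K_B$ relatively ample. A stable family over $B$ whose map to $M$ factors through $Z$ is pulled back from a stable family over $Z$.
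\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the Stein factorization of $B\to Z\times\calM$. It is a normal Deligne--Mumford stack with coarse space $Z$, and we must show that its stabilizers are trivial. \'Etale locally on $Z$, write $\mathcal Z=[Z_1/G]$ with $G$ finite. Then $B_1=B\times_{\mathcal Z}Z_1$ is a $G$-torsor over $B$, and $B_1\to Z_1$ is a contraction.

Let $\Gamma\subset G$ be cyclic. The variety $B_1/\Gamma$ is \'etale over $B$, so it is klt, and its anticanonical divisor is ample over $Z_1/\Gamma$. The eigensheaves of the torsor $B_1\to B_1/\Gamma$ are torsion line bundles. By the base point free theorem, they are pulled back from line bundles on $Z_1/\Gamma$. These are the eigensheaves of $Z_1\to Z_1/\Gamma$, which is therefore a torsor too. So $G$ acts freely on $Z_1$.
\end{proof}

The second lemma constructs the target.

\begin{lemma}\label{target}
Let $f:(X,D)\to B$ be a stable family of relative dimension $d$ over a projective klt variety. Let $B\to S$ be a contraction with $K_B$ semiample over $S$, such that $B\to M$ factors through a morphism $S\to M$ that is generically finite onto its image. For each $n\ge1$ there are a contraction $h:X^n_B\to W$, a projective lc pair $(W,\Delta)$ of dimension at least $nd+\dim S$, and a nef $\Q$-Cartier divisor $\Lambda$ on $W$, such that
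\[ K_{X^n_B}+D_n\sim_\Q h^*(K_W+\Delta),\qquad \sum_i\pi_i^*L\sim_\Q h^*\Lambda, \]
and $K_W+\Delta+c\Lambda$ is big for $c\gg0$. If the generic fiber of $f$ is klt, then so is $(W,\Delta)$.
\end{lemma}

\begin{proof}
Let $\rho:B\to V$ be the contraction over $S$ defined by $K_B$. Let $\mathcal V$ be the Stein factorization of $B\to V\times\calM$. This is a normal stack with coarse space $V$, and $f$ is pulled back from a stable family over it. Let $\mathcal W$ be the $n$th fibered power of that family, and let $W$ be its coarse space. The divisor $\sum\pi_i^*L$ descends to a nef divisor $\Lambda$ on $W$, which is ample over $V$.

By Ambro's canonical bundle formula \cite{amb}, we have $K_B\sim_\Q\rho^*(K_V+\Theta)$, where $(V,\Theta)$ is klt and $\Theta$ is the discriminant plus an effective divisor. Suppose that $\mathcal V\to V$ has ramification index $e$ over a prime divisor $P$. Then $\rho^*P$ is divisible by $e$ over the generic point of $P$, so $P$ has coefficient at least $1-1/e$ in $\Theta$. Thus $K_V+\Theta$ pulls back to $K_{\mathcal V}+\Theta_1$, with $\Theta_1$ effective and $(\mathcal V,\Theta_1)$ klt.

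Add the pullback of $\Theta_1$ to the boundary of $\mathcal W$. By Lemma \ref{vertical}(2) on \'etale charts, the resulting pair is lc, and klt if the generic fiber is klt. Adding the branch divisor, we obtain a crepant pair $(W,\Delta)$ with the same property \cite[Proposition 5.20]{km}. By construction, $K_W+\Delta$ is the sum of $\Lambda$ and the pullback of $K_V+\Theta$. This gives the first formula, and shows that $K_W+\Delta$ is ample over $S$.

Finally, repeat the construction of $W$ with $S$ in place of $V$. This shows that $\Lambda$ is pulled back from a variety over $S$ of dimension $nd+\dim S$. On that variety it is big, by Theorem \ref{nefbig} applied over a general multisection of $B\to S$. So for any ample $A$ on $S$, some multiple of $\Lambda$ is $\Q$-linearly equivalent to the pullback of $A$ plus an effective divisor. Hence $K_W+\Delta+c\Lambda$ is big for $c\gg0$.
\end{proof}

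\begin{proof}[Proof of Theorem \ref{main}]
Let $f^\flat$ be the family of Lemma \ref{spread}, with coarse moduli space $M^\flat$. Let $B\to S$ be the Stein factorization of $B\to M\times M^\flat$. By that lemma, $\dim S=\Var f$, and $S$ is generically finite over its images in $M$ and in $M^\flat$.

If $K_B$ is not pseudo-effective over $S$, an MMP over $S$ ends with a Mori fiber space \cite{bchm}. We replace $B$ by a resolution of the base of this fiber space, and repeat. The dimension drops each time. Once the canonical divisor is pseudo-effective over $S$, Theorem \ref{gmm} gives a terminal variety $B'$ with $K_{B'}$ semiample over $S$.

By Lemma \ref{descent}, both families descend along every extremal contraction in this process. We pull them back along the resolutions and the flipped contractions. This gives stable families $f'$ and $(f^\flat)'$ over $B'$. Let $\widetilde B$ be a smooth birational model of $B$ mapping to all the varieties that occur. The general fiber of $\widetilde B\to B'$ is rationally connected, since it is birational to a tower of rationally connected fibrations \cite{ghs}.

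Lemma \ref{target} with $n=1$ gives condition (d) for $(f^\flat)'$, so Corollary \ref{klt} applies to this family. Pull its conclusion back to $\widetilde B$ and use $L\ge L^\flat$. Pseudo-effectivity can be tested after a surjective pullback. So there is $0<\tau<n$ such that
\[ (f')^*K_{B'}+\tau(K_{X'/B'}+D') \]
is pseudo-effective.

Now apply Lemma \ref{target} to $f'$ and $n$. Averaging the displayed divisor over the $n$ projections shows that $K_W+\Delta-(1-\frac\tau n)\Lambda$ is pseudo-effective. Also $K_W+\Delta+c\Lambda$ is big for $c\gg0$. The divisor $K_W+\Delta$ is a convex combination of these two with positive weights, so it is big.
\end{proof}

\section{Proof of Theorem \ref{sharp} -- Examples}\label{secex}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Put $\mu=\max(m,2)$, and let $e$ be large and even. Let $\calH\subset\PP^d\times\PP^v$ be a general divisor of bidegree $(e,1)$ if $m\ge2$, and of bidegree $(e,2)$ if $m=1$. For a given fiber $\calH_b$ to have multiplicity greater than $\mu$ at a given point takes $\binom{d+\mu}{d}>d+v$ independent conditions. So every $\calH_b$ has multiplicity at most $\mu$ everywhere, and $(\PP^d,\frac1\mu\calH_b)$ is lc.

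If $m\ge2$, take $(X,D)=(\PP^d\times\PP^v,\frac1m\calH)$. If $m=1$, let $X$ be the double cover branched along $\calH$, and let $D=0$. In both cases we get a stable family of level $m$ over $\PP^v$, and $L$ is the pullback of the class of bidegree $(\frac e\mu-d-1,\frac1m)$. This is ample, so the variation is maximal. For $n\le m(v+1)$, formula \eqref{average} shows that $K_{X^n_B}+D_n$ has nonpositive degree on the curves contracted by $X^n_B\to(\PP^d)^n$. These curves cover $X^n_B$, so the divisor is not big.
\end{proof}

For these families the conclusion of Theorem \ref{main} also fails when $n\le m(v+1)$. Indeed, $B'$ would be a terminal variety birational to $\PP^v$, and $h$ would be birational. This would make $K_{X^n_B}+D_n$ big.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Write $d=2k-2$. Give $x_0,\dots,x_d$ weight $1$ and $y_0,\dots,y_v$ weight $k$. Let $G$ be the weighted hypersurface
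\begin{equation}\label{hyp}
q(y)+\sum_{j=0}^d\big(\ell_j(y)x_j^k+x_j^{2k}\big)=0,
\end{equation}
where $q$ is a general quadratic form and the $\ell_j$ are linear forms without a common zero in $\PP^v$. Let $X$ be the blow-up of $G$ along $\{y=0\}$, with exceptional divisor $D$. The coordinates $y$ define $f:X\to\PP^v$.

The fiber over $b$ is the hypersurface in $\PP(1^{d+1},k)$ obtained by putting $y=ub$. Its boundary $\{u=0\}$ is a smooth Cartier divisor. The chart $u\ne0$ is a quotient, by an action of $\mu_k$ that is free in codimension one, of a hypersurface with singularities of the form $\sum z_j^{a_j}=0$. Here $a_j\le2k$ for all $j$, and $a_j\le k$ whenever $\ell_j(b)\ne0$. So $\sum1/a_j\ge1$, and every fiber is lc. The general fiber is smooth.

Let $A$ be the pullback of $\calO_G(1)$. Then $K_X=(1-k(v+1))A+vD$ and $f^*\calO(1)=kA-D$, so $L=A$. Thus $f$ is stable, and it has maximal variation because $L$ is big.

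Let $Y\subset\PP(1^{n(d+1)},k^{v+1})$ be defined by $n$ copies of \eqref{hyp}, in separate variables $x$ and common variables $y$. The locus $\{y=0\}$ has codimension $v+1\ge2$ in $Y$, and its complement maps dominantly to $X^n_B$. The pullback of $K_{X^n_B}+D_n$ to this complement is $\calO(n-k(v+1))$. If $n\le k(v+1)$, general complete intersection curves in $Y$ therefore give a covering family of curves on which $K_{X^n_B}+D_n$ has nonpositive degree.
\end{proof}

The last example shows why the second assertion of Theorem \ref{maxvar} needs maximal variation.

\begin{example}\label{isotrivial}
Let $d\ge2$ and $k=d+3$, and let $F\subset\PP^{d+1}$ be a smooth hypersurface $w^k=\varphi(x_0,\dots,x_d)$. Let $\mu_k$ act on $F$ through $w$, and on an elliptic curve $E$ by translations. The family $X=(F\times E)/\mu_k\to B=E/\mu_k$ has level $1$ and variation $0$. So Theorem \ref{main} applies with $n=2$, and the target is the klt variety $F^2/\mu_k$. This variety is birational to the smooth Fano hypersurface $\varphi(x)=\varphi(x')$ in $\PP^{2d+1}$. Since $X^2_B$ is fibered over it in elliptic curves, $X^2_B$ dominates no smooth projective variety of general type and positive dimension.
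\end{example}

\end{document}
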